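# Automorphisms of cocompact lattices in products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ act properly and cocompactly on a product of locally finite hyperbolic graphs. We show that $\mathrm{Out}(G)$ is of type $\mathrm F_\infty$, and in particular finitely presented. This settles the finiteness part of a question of Rips on cubulated groups for all lattices in products of trees or of hyperbolic cube complexes, residually finite or not. We also solve the isomorphism problem for torsion-free cocompact lattices in products of trees with infinitely many ends.

More generally, let $G$ act on a product of rank one CAT(0) cube complexes. Up to finite index and finite kernel, we decompose $\mathrm{Out}(G)$ as a direct product of groups attached to the factors. In particular, $\mathrm{Out}(G)$ is finite when $G$ is simple and there are at least two factors.

## 1. Introduction and statement of results

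Automorphisms of a hyperbolic group are understood through its splittings, by work of Rips and Sela [RS], Bowditch [Bow] and Levitt [Lev]. Rips asked for the structure of $\mathrm{Out}(G)$ when $G$ is only assumed to act geometrically (properly and cocompactly) on a CAT(0) cube complex [Sel, p. 826]. Even finite generation is open. Fioravanti [Fio] recently proved it for compact special groups.

The classical cubulated groups which are not virtually special are the irreducible lattices in products of trees of Wise [Wis] and Burger–Mozes [BM]. They need not be residually finite. Here we treat all cocompact lattices in products of hyperbolic graphs.

We begin with an example. Let $\Lambda$ be a torsion-free simple group acting geometrically on a product of trees $T_1\times T_2$ [BM]. Let $C$ be the stabilizer of a vertex of $T_1$, let $\mathbb F_k$ be free of rank $k$, and set
$$G=\Lambda *_C\,(C\times \mathbb F_k).$$
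Attach $k$ loops to $T_1$ at each point in the orbit of the chosen vertex, and let $T$ be the universal cover of the resulting graph. Then $G$ acts geometrically on $T\times T_2$. Every automorphism of $\mathbb F_k$ extends to $G$ by the identity on $\Lambda$, and this embeds $\mathrm{Aut}(\mathbb F_k)$ in $\mathrm{Out}(G)$.

These automorphisms are the identity on a vertex stabilizer of $T$. They modify the action on $T$ and leave the action on $T_2$ unchanged. We shall see that, in any lattice, automorphisms of this kind virtually generate. They may then be studied one factor at a time, using splittings.

Graphs and cube complexes are always connected and locally finite. Actions on a product preserve the product decomposition, but may permute the factors.

**Theorem 1.1.** *If $G$ acts geometrically on a product of finitely many hyperbolic graphs, then $\mathrm{Out}(G)$ and $\mathrm{Aut}(G)$ are of type $\mathrm F_\infty$.*

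The group $G$ may have torsion, and it need not act faithfully on any factor.

The first half of the proof does not use hyperbolicity. By a *rank one factor* we mean a hyperbolic graph, or an irreducible essential CAT(0) cube complex, which is unbounded and not quasi-isometric to a line. By Caprace–Sageev [CS], every cubulated group acts geometrically on a product of rank one factors and quasi-lines.

Suppose that $G$ acts geometrically on $X_1\times\dots\times X_n$. Let $G_i$ be the subgroup preserving the factor $X_i$, and let $Y_i$ be the product of the other factors. Let $E_i\subset G_i$ be the stabilizer of a vertex of $X_i$. We define

- $N_i\subset G_i$, the group of elements with bounded displacement on $Y_i$;
- $\mathcal O_i\subset \mathrm{Out}(G_i)$, the group of classes of automorphisms equal to the identity on a finite index subgroup of $E_i$.

Let $I$ contain one index from each $G$-orbit of factors.

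**Theorem 1.2.** *Let $G$ act geometrically on a product of rank one factors, and assume that $G$ has no nontrivial finite normal subgroup. There is a homomorphism*
$$\prod_{i\in I}\mathcal O_i\to \mathrm{Out}(G)$$
*with finite kernel and image of finite index. Each $\mathcal O_i$ maps with finite kernel to $\mathrm{Out}(F_i)$, for a subgroup $F_i\subset G_i$ acting geometrically on $X_i$. If $N_i$ is trivial, so is $\mathcal O_i$.*

When $n\ge2$ and $G$ preserves each factor, the $N_i$ are normal subgroups of infinite index. We therefore get:

**Corollary 1.3.** *In the setting of Theorem 1.2, $\mathrm{Out}(G)$ is finite if all the $N_i$ are trivial. This applies if $n\ge 2$ and $G$ is simple, or just infinite and factor-preserving.*

Earlier rigidity theorems for irreducible lattices make local assumptions on the actions, as in Burger–Mozes–Zimmer [BMZ], or assume geodesic completeness, as in Caprace–Monod [CM]. No such assumption is made here.

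Our methods also give the following result (see Section 6).

**Theorem 1.4.** *The isomorphism problem is solvable for torsion-free groups acting geometrically on a product of trees with infinitely many ends.*

We do not answer Rips's question in general. Theorem 1.2 reduces the case of products to the groups $\mathcal O_i$, but we determine their finiteness properties only when $X_i$ is hyperbolic. Nor do we treat lattices acting on a Euclidean factor with rotations of infinite order. For the Leary–Minasyan groups, see Andrew–Hughes–Valiunas [AHV].

To study $\mathcal O_i$ we let it act on a deformation space of trees and describe the stabilizers by twists, as Guirardel and Levitt do for free products [GL1]. Our edge groups are commensurable with $E_i$ instead of being trivial. The new ingredients are the finiteness arguments of Sections 2 and 3. They show that only finitely many things can happen to such edge groups, although these are infinite and may have no finite quotients.

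## 2. Groups acting on products

### Generalities

We write $Z_G(H)$ for the centralizer of $H$ in $G$, and $i_g$ for conjugation by $g$. Two subgroups are *commensurable* if their intersection has finite index in both.

We use the following facts about type $\mathrm F_\infty$ (see [Geo, Chapter 7]). It is insensitive to finite index and finite kernels. If $K\lhd H$ is of type $\mathrm F_\infty$, then $H$ is of type $\mathrm F_\infty$ if and only if $H/K$ is. A group acting cocompactly on a contractible complex, with cell stabilizers of type $\mathrm F_\infty$, is of type $\mathrm F_\infty$. In particular, this holds for groups acting geometrically on products of hyperbolic graphs (use Rips complexes).

**Lemma 2.1.** *Let $W$ be a finite characteristic subgroup of a finitely presented group $H$. The map $\mathrm{Out}(H)\to\mathrm{Out}(H/W)$ has finite kernel and image of finite index.*

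*Proof.* Only finitely many automorphisms of $H$ are trivial modulo $W$, as $H$ is finitely generated. An extension of $H/W$ by $W$ is determined by the action of lifts of the generators on $W$ and by the values of the relators. So there are finitely many equivalence classes of extensions. The group $\mathrm{Aut}(H/W)$ permutes them, and the stabilizer of the class of $H$ lifts. ∎

Consider two conditions on a cocompact action of a group $G$ on a graph $X$.

- **(P1)** There is $R$ such that every subgroup with bounded orbits has a vertex orbit of diameter at most $R$.
- **(P2)** The group of elements with bounded displacement has bounded orbits.

The group in (P2) is normal, so the displacement of its elements is then uniformly bounded on $X$. We identify a cube complex with its 1-skeleton.

**Lemma 2.2.** *If $G$ acts geometrically on a product of rank one factors, the actions of $G_i$ on $X_i$ and on $Y_i$ satisfy (P1) and (P2).*

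*Proof.* For $X_i$, (P1) follows from the existence of quasi-centers, or of circumcenters, of bounded sets.

For (P2), choose two Morse geodesic lines in $X_i$ whose $r$-neighborhoods have bounded intersection for every $r$. In the hyperbolic case, any two lines with disjoint pairs of endpoints will do. In the cubical case, take the axes of two independent contracting isometries, which exist by rank rigidity [CS]. An automorphism with bounded displacement sends each line to a line at finite Hausdorff distance, and the Morse property bounds this distance uniformly. It therefore moves a given point by a uniformly bounded amount.

An element with bounded displacement on $Y_i$ cannot permute the factors, so (P2) holds for $Y_i$. Now let $H$ have bounded orbits in $Y_i$. In one factor from each $H$-orbit of factors, choose a vertex having a small orbit under the stabilizer of that factor in $H$. Transport it to the other factors by elements of $H$. This gives a vertex of $Y_i$ as in (P1). ∎

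**Lemma 2.3.** *Let $G$ act geometrically on $X_1\times\dots\times X_n$, with each action of $G_j$ on $X_j$ satisfying (P2). Let $M_j\subset G_j$ consist of the elements with bounded displacement on $X_j$, and let $G^0=\bigcap_j G_j$. Consider automorphisms $\theta$ of $G$ such that, for each $j$, there is $g_j\in G_j$ with*
$$\theta(h)\in g_jhg_j^{-1}M_j\qquad\text{for all } h\in G^0 .$$
*They represent only finitely many elements of $\mathrm{Out}(G)$.*

*Proof.* Fix a vertex $(x_j)$ and a finite generating set $S$ of $G^0$. The elements $\theta(s)$, $s\in S$, move the point $(g_jx_j)$ by an amount bounded independently of $\theta$. After composing $\theta$ with an inner automorphism, we may take this point in a fixed finite set. Properness leaves finitely many possibilities for $\theta|_{G^0}$.

Two automorphisms which agree on $G^0$ differ on each generator of $G$ by an element of $Z_G(G^0)$. This group is finite by (P2). ∎

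### Two factors

In the rest of this section, $G$ acts geometrically on $X\times Y$ and preserves each factor. Both actions satisfy (P1) and (P2).

Let $M$ and $N$ be the normal subgroups of elements with bounded displacement on $X$ and on $Y$ respectively. Fix vertices $x\in X$ and $y\in Y$. Let $E$ be the stabilizer of the finite set $Mx$, and $F$ that of the finite set $Ny$. Thus
$$M\subset E,\qquad N\subset F,\qquad E\cap F\text{ is finite}.$$
The group $E$ acts geometrically on $Y$, and $F$ acts geometrically on $X$. The set $\mathcal E$ of subgroups commensurable with $E$ is invariant under conjugation. Everything below has a symmetric version, with $X$ and $Y$ exchanged.

Suppose that $V\subset G$ contains a finite index subgroup of $E$. Then $V\cap E$ has finitely many orbits of vertices in $Y$, so
$$V\text{ is a finite union of double cosets }(V\cap F)\,g\,(V\cap E).\tag{$*$}$$

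**Lemma 2.4.** *An element lies in $N$ if and only if it centralizes a finite index subgroup of $E$. If $V\subset G$ contains a finite index subgroup of $E$, and a homomorphism $\psi:V\to G$ is the identity on such a subgroup, then $\psi(g)\in gN$ for all $g\in V$.*

*Proof.* An element centralizing a group which is cocompact on $Y$ has bounded displacement. Conversely, the $E$-conjugates of an element of $N$ move $(x,y)$ by a bounded amount, so they are finite in number. For the second assertion, $g^{-1}\psi(g)$ centralizes $E_0\cap g^{-1}E_0g$, where $E_0$ is the subgroup fixed by $\psi$. ∎

Let $\mathcal A(G)$ be the group of automorphisms equal to the identity on some finite index subgroup of $E$, and let $\mathcal O(G)$ be its image in $\mathrm{Out}(G)$. By Lemma 2.4, elements of $\mathcal A(G)$ act trivially on $G/N$, so they preserve $F$. The inner ones are the $i_n$ with $n\in N$.

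**Lemma 2.5.** *The restriction map $\mathcal O(G)\to\mathrm{Out}(F)$ has finite kernel. If $N$ is trivial, so is $\mathcal O(G)$.*

*Proof.* Suppose that $\varphi\in\mathcal A(G)$ agrees with $i_f$ on $F$. By Lemma 2.4 and its symmetric version, $\varphi$ agrees with the identity modulo $N$ and with $i_f$ modulo $M$. Apply Lemma 2.3. The last assertion is clear. ∎

### Finiteness

For $C\in\mathcal E$, set
$$\mathrm{vol}(C)=\sum_{p}\frac1{|C_p|},$$
where $p$ runs over representatives of the $C$-orbits of vertices of $Y$. Volume is invariant under conjugation, and $\mathrm{vol}(C')=[C:C']\,\mathrm{vol}(C)$ when $C'\subset C$.

Say that $V\subset G$ is *tame* if it contains a finite index subgroup of $E$ and there is $R$ with the following property: every subgroup of $V$ with bounded orbits in $X$ has an orbit of diameter at most $R$ contained in $Vx$. The group $G$ is tame by (P1), and so is every element of $\mathcal E$. A tame group acts cocompactly on $Vx\times Y$.

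**Lemma 2.6.** *Let $V$ be tame.*

1. *The volumes of the subgroups of $V$ belonging to $\mathcal E$ have a positive lower bound. Those of volume at most $k$ form finitely many $V$-conjugacy classes.*
2. *Fix $C\in\mathcal E$. The homomorphisms $\psi:C\to V$ which agree with an inner automorphism of $G$ on a finite index subgroup of $C$ form finitely many classes under conjugation by $V$.*

*Proof.* (1) Up to $V$-conjugacy, such a subgroup preserves a set of diameter at most $R$ containing $x$. There are finitely many such sets. Their stabilizers in $V$ belong to $\mathcal E$, so are finitely generated, and a bound on the volume bounds the index.

(2) Let $S$ be a finite generating set of $C$, and suppose that $\psi$ virtually agrees with $i_g$. Lemma 2.4 gives $\psi(s)\in gsg^{-1}N$, so the $\psi(s)$ move $gy$ by an amount bounded independently of $\psi$. As $\psi(C)\in\mathcal E$, they also move some $p\in Vx$ by at most $R$. Conjugating by $V$, we may take $(p,gy)$ in a fixed finite set. We conclude by properness. ∎

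Taking $V=C$ in (2), we see that *the normalizer of any $C\in\mathcal E$ has finite image in $\mathrm{Out}(C)$.*

## 3. The product decomposition of $\mathrm{Out}(G)$

We keep the notation of the two-factor setting.

**Proposition 3.1.** *Assume that $M\cap N=1$. Let $\mathcal B\subset\mathrm{Aut}(G)$ be the group preserving the commensurability classes of $E$ and of $F$. Every $\varphi$ in some finite index subgroup of $\mathcal B$ agrees modulo $M$ with $i_g\circ\alpha$, for some $g\in G$ and $\alpha\in\mathcal A(G)$.*

*Proof.* There are three steps.

• *First step: reduction to automorphisms preserving $E$ and $F$.*

The ratio $\mathrm{vol}(\varphi(C))/\mathrm{vol}(C)$ does not depend on $C\in\mathcal E$, so it defines a homomorphism $\mathcal B\to\mathbb R_{>0}$. By Lemma 2.6(1) its image is bounded away from $0$, hence trivial. The same lemma then shows that the conjugacy class of $E$ has a finite $\mathcal B$-orbit. The same holds for $F$.

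By $(*)$, the pairs formed by a conjugate of $E$ and a conjugate of $F$ fall into finitely many $G$-orbits. Passing to finite index and composing with inner automorphisms, we may therefore work in the group $\mathcal B_0$ of automorphisms with $\varphi(E)=E$ and $\varphi(F)=F$. These preserve $M$ and $N$, by Lemma 2.4.

• *Second step: $\mathcal B_0$ acts on $G/MN$ through a finite group.*

Fix $g\in G$, and fix representatives $g_1,\dots,g_r$ for $F\backslash G/E$. For $\varphi\in\mathcal B_0$, write $\varphi(g)=fg_je$ with $f\in F$ and $e\in E$. Set $u=fg_j$ and $v=g_je$.

We have $uEu^{-1}=\varphi(gEg^{-1})$. Hence $C'=E\cap uEu^{-1}$ has index $k=[E:E\cap gEg^{-1}]$ in $E$, and $k$ does not depend on $\varphi$. The subgroup $C=u^{-1}C'u$ of $E$ has the same volume as $C'$, so it also has index $k$. There are finitely many possibilities for $C$.

Now $u$ moves $y$ by an amount bounded independently of $\varphi$. If $s$ is one of finitely many generators of $C$, then $usu^{-1}$ is an element of $E$ which moves $y$ by a bounded amount. It thus takes finitely many values. It follows that $u$ lies in one of finitely many cosets of $Z_G(C)\subset N$.

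Symmetrically, $v^{-1}Fv=\varphi(g^{-1}Fg)$ and $v$ moves $x$ by a bounded amount, so $v$ lies in one of finitely many cosets of $M$. Thus $\varphi(g)=ug_j^{-1}v$ takes finitely many values modulo $MN$. Applying this to generators of $G$ proves the claim.

• *Third step: conclusion.*

Let $\varphi\in\mathcal B_0$ act trivially on $G/MN$. Since $M\cap N=1$, the group $G$ is the fiber product of $G/M$ and $G/N$ over $G/MN$. So there is an automorphism $\alpha$ of $G$ which agrees with $\varphi$ modulo $M$ and with the identity modulo $N$.

For $e\in E$ we have $\alpha(e)\in\varphi(e)M\subset E$. Therefore $\alpha(e)e^{-1}$ lies in the finite group $E\cap N$, and $\alpha$ fixes a finite index subgroup of $E$. ∎

We now prove Theorem 1.2. We need the theorem of Kapovich–Kleiner–Leeb [KKL, Theorem B]: a quasi-isometry between products of rank one factors is at bounded distance from a product of quasi-isometries, up to a permutation of the factors. It applies because cocompact hyperbolic spaces, and cocompact CAT(0) spaces with a periodic rank one geodesic, are of coarse type I in their terminology unless they are bounded or quasi-lines.

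*Proof of Theorem 1.2.* By Lemma 2.2, the two-factor setting applies to the action of $G_i$ on $X_i\times Y_i$. We write $E_i,F_i,M_i,N_i$ for the corresponding subgroups. This changes $E_i$ only within its commensurability class, and $\mathcal O_i=\mathcal O(G_i)$. The last two assertions of the theorem are Lemma 2.5. Elements with bounded displacement on the whole product form a finite normal subgroup, so they are trivial. In particular $M_i\cap N_i=1$.

We first define the homomorphism. Choose coset representatives for each $G/G_i$, $i\in I$, including $1$. They give an embedding
$$G\hookrightarrow\prod_{i\in I}(G_i/M_i)\wr\mathrm{Sym}(G/G_i).$$
The conjugates of $N_i$ map onto the copies of $N_iM_i/M_i$ in the various coordinates of the $i$-th wreath product.

An element $\alpha\in\mathcal A(G_i)$ preserves $M_i$ and is trivial modulo $N_i$. Applying it in every coordinate of the $i$-th wreath product therefore preserves $G$. We get an automorphism $\hat\alpha$ of $G$, which is inner if $\alpha$ is. It induces $\alpha$ on $G_i/M_i$, and the identity on $G/G^0$ and on $G_k/M_k$ for $k\in I\setminus\{i\}$. Automorphisms coming from different indices commute, so we obtain a homomorphism $\prod\mathcal O_i\to\mathrm{Out}(G)$.

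Suppose that $\prod\hat\alpha_i=i_g$. Passing to a finite index subgroup of the kernel, we may assume $g\in G^0$. Then $\alpha_i$ is inner modulo $M_i$ and trivial modulo $N_i$. By Lemma 2.3 it represents one of finitely many elements of $\mathcal O_i$. So the kernel is finite.

Subgroups at finite Hausdorff distance are commensurable. By [KKL], a finite index subgroup of $\mathrm{Aut}(G)$ therefore preserves the commensurability class of every $E_j$ and every $F_j$. It then preserves every $G_j$ and acts trivially on $G/G^0$. By Proposition 3.1, for $\varphi$ in a further finite index subgroup, there are $\alpha_i\in\mathcal A(G_i)$ such that $\theta=\varphi\circ(\prod\hat\alpha_i)^{-1}$ is inner on $G_i/M_i$ for all $i\in I$.

If $r\in G$ sends $X_i$ to $X_j$, then $\theta(r)\in rG_i$, so $\theta$ is also inner on $G_j/M_j$. By Lemma 2.3, $\theta$ represents one of finitely many outer classes. So the image has finite index. ∎

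## 4. Hyperbolic factors

In this section we return to the two-factor setting and prove:

**Proposition 4.1.** *If $X$ is hyperbolic, unbounded, and not a quasi-line, then $\mathcal O(G)$ is of type $\mathrm F_\infty$.*

The group $F$ is now hyperbolic, with one end or infinitely many. The following lemma is a variant of the usual argument for quasiconvexity of centralizers.

**Lemma 4.2.** *For $C\in\mathcal E$, the group $Z=Z_G(C)$ is a quasiconvex subgroup of $F$. In particular it is of type $\mathrm F_\infty$.*

*Proof.* We have $Z\subset N\subset F$. Let $S$ be a finite generating set of $C$. By hyperbolicity, the elements of $S$ have uniformly bounded displacement along geodesics joining two points of $Zx$.

Let $p$ be a vertex on such a geodesic, and choose $f\in F$ with $fx$ close to $p$. The elements $f^{-1}sf$, $s\in S$, move $(x,y)$ by a bounded amount, so there are finitely many possibilities for this tuple. Hence $f$ lies in one of finitely many right cosets of $Z$, and $p$ is uniformly close to $Zx$. ∎

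### Automorphisms of graphs of groups

Let $G$ act minimally and without inversions on a tree $T$ which is not a line. Let $\mathrm{Out}^T_0(G)$ consist of the outer automorphisms preserving $T$ and acting trivially on $T/G$. Restriction to vertex groups gives a homomorphism
$$\rho=(\rho_v):\mathrm{Out}^T_0(G)\to\prod_{v\in T/G}\mathrm{Out}(G_v).$$
An edge $e$ with origin $v$ and an element of $Z_{G_v}(G_e)$ determine a *twist*, which is the identity on $G_v$. Twists generate a subgroup $\mathcal T\subset\ker\rho$. We use the following results of Levitt (see also Bass–Jiang [BJ]).

- **(L1)** Suppose that an automorphism of $G_v$ agrees with a conjugation by an element of $G_v$ on each incident edge group. Then it extends to an automorphism of $G$, whose class lies in $\mathrm{Out}_0^T(G)$ and in $\ker\rho_w$ for all $w\ne v$ [Lev, Proposition 2.1].
- **(L2)** If the normalizer of each edge group $G_e$ has finite image in $\mathrm{Out}(G_e)$, then $\mathcal T$ has finite index in $\ker\rho$ [Lev, Proposition 2.2 and the proof of Proposition 2.3].
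- **(L3)** The group $\mathcal T$ is the quotient of $\prod_e Z_{G_{o(e)}}(G_e)$, the product being over oriented edges $e$ of $T/G$ with origin $o(e)$, by a homomorphic image of the product of the centers of the vertex and edge groups [Lev, Proposition 3.1].

### Factors with one end

Suppose that $F$ is one-ended. Both $G$ and $\mathcal A(G)$ act on $\partial X=\partial F$, and $\varphi(g)$ acts as $\varphi g\varphi^{-1}$.

If $\partial X$ is not a circle, let $T$ be Bowditch's JSJ tree [Bow]. It is constructed from the topology of $\partial X$, so $G$ and $\mathcal A(G)$ act on it. The group $F$ has finitely many orbits of edges, with two-ended stabilizers.

At a *surface vertex* $u$, the stabilizer $F_u$ maps with finite kernel onto the group of a compact hyperbolic 2-orbifold. Its limit set $\Lambda_u$ has a cyclic order, determined up to reversal by the topology of $\partial X$. The edges at $u$ correspond to the jumps of this order, that is, to the boundary lines. If $\partial X$ is a circle, we let $T$ be a single surface vertex, with $\Lambda_u=\partial X$.

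**Lemma 4.3.** *Let $u$ be a surface vertex and let $K$ be the kernel of the action of $G_u$ on $\Lambda_u$. Then $K\in\mathcal E$. The quotient $\Delta_u=G_u/K$ is the group of a compact hyperbolic 2-orbifold, in which the image of $F_u$ has finite index. There is a torsion-free normal subgroup $S\lhd G_u$ such that $S\cap K=1$ and $SK$ has finite index in $G_u$.*

*Proof.* We first show that $K$ contains a finite index subgroup of $E$. The closure of $E$ in $\mathrm{Aut}(X)$ is profinite. If $\partial X$ is a circle, its image in $\mathrm{Homeo}(S^1)$ is conjugate into $O(2)$, hence finite.

Otherwise, each edge of $T$ determines a pair of points of $\partial X$. For only finitely many edges is this pair joined by a geodesic meeting a given ball. So $E$ has finite orbits on the set of edges. A finite index subgroup of $E$ thus fixes $u$ and one jump, and preserves the resulting linear order on the other jumps. Having finite orbits, it fixes them all, so it acts trivially on $\Lambda_u$.

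Since $K\cap F$ is finite, $(*)$ shows that $K\in\mathcal E$, and that the image of $F_u$ has finite index in $\Delta_u$.

As $G_u$ has finite image in $\mathrm{Out}(K)$, the subgroup $K\,Z_{G_u}(K)$ has finite index in $G_u$. Now $Z_{G_u}(K)\subset N\cap G_u\subset F_u$, so $Z_{G_u}(K)$ has finite index in $F_u$. Take for $S$ a characteristic finite index subgroup of it which is the group of a compact orientable surface.

The group $S$ embeds in $\Delta_u$ as a normal subgroup of finite index. Its centralizer is trivial, because $\Delta_u$ acts faithfully on $\Lambda_u$, and $\Delta_u$ permutes its boundary subgroups. By Nielsen realization [Ker], $\Delta_u$ is an orbifold group. ∎

Let $\mathrm{Mod}(\Delta_u)\subset\mathrm{Out}(\Delta_u)$ be the group permuting the conjugacy classes of boundary subgroups. It is commensurable with the mapping class group of a compact surface [HM], [Fuj], so it is of type $\mathrm F_\infty$. Let $\mathcal O'\subset\mathcal O(G)$ be the finite index subgroup acting trivially on $T/G$. We have a homomorphism
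$$\sigma:\mathcal O'\to\prod_u\mathrm{Mod}(\Delta_u),$$
where $u$ runs over the surface vertices of $T/G$. It suffices to show that its image has finite index and that its kernel is of type $\mathrm F_\infty$.

*The image.* Fix $u$, and let $B_1,\dots,B_r$ represent the conjugacy classes of boundary subgroups of $\Delta_u$. Consider tuples $(\beta;a_1,\dots,a_r)$, where $\beta\in\mathrm{Aut}(\Delta_u)$ agrees with $i_{a_k}$ on $B_k$. As in [Lev, Section 4], they form a group. It maps onto a finite index subgroup of $\mathrm{Mod}(\Delta_u)$, because the groups $\mathrm{Out}(B_k)$ are finite. We pass to the finite index subgroup on which $\beta$ preserves $S$, acts trivially on $\Delta_u/S$, and all $a_k$ belong to $S$.

The group $G_u$ is the fiber product of $\Delta_u$ and $G_u/S$ over $\Delta_u/S$. Hence $(\beta,\mathrm{id})$ is an automorphism of $G_u$. It is the identity on $K$, and it is conjugation by $a_k\in S$ on the preimage of $B_k$. By (L1) it extends to $G$, and the extension lies in $\mathcal A(G)$ since $K\in\mathcal E$. Its image under $\sigma$ is the class of $\beta$ in the factor $u$, and is trivial in the other factors.

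*The kernel.* By [Lev, Theorem 5.1], a finite index subgroup of $\mathrm{Out}(F)$ maps to the product of the groups $\mathrm{Out}(F_u)$, over the surface vertices of $T/F$, with virtually finitely generated abelian kernel. This is trivially true when $\partial X$ is a circle.

An element of $\ker\sigma$ acts as an inner automorphism on $\Delta_u$ for every surface vertex $u$ of $T$. Since $F_u\to\Delta_u$ has finite kernel and image of finite index, this leaves finitely many possibilities for its class in $\mathrm{Out}(F_u)$. By Lemma 2.5, a finite index subgroup of $\ker\sigma$ therefore maps with finite kernel to a finitely generated abelian group.

This proves Proposition 4.1 when $F$ is one-ended.

### Factors with infinitely many ends

The graph $X$ is quasi-isometric to a finitely presented group, so it is accessible [Dun], [TW]. This means that $\mathrm{Aut}(X)$ acts on a tree $T_0$ with finitely many orbits of edges, compact open edge stabilizers, and compactly generated vertex stabilizers with at most one end [KM].

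For the action of $G$, the edge groups belong to $\mathcal E$. The group $F$ acts cocompactly, with finite edge groups, and each vertex group $F_v$ is finite or one-ended. We may assume that $T_0$ is minimal and that there are no inversions.

Call $v$ *small* if $F_v$ is finite. Then $G_v\in\mathcal E$ by $(*)$, and $\mathcal O(G_v)$ is finite because $N\cap G_v$ is. Here we view $G_v$ as acting on $\{\mathrm{pt}\}\times Y$.

Otherwise call $v$ *large*. By $(*)$, the set $G_vx$ is a finite union of $F_v$-orbits. Joining its points when they are sufficiently close in $X$ gives a graph $X_v$, on which the one-ended hyperbolic group $F_v$ acts geometrically. Then $G_v$ acts geometrically on $X_v\times Y$. It is tame by (P1) for $X_v$, and $\mathcal O(G_v)$ is of type $\mathrm F_\infty$ by the previous case.

Let $\mathcal D$ be the set of minimal $G$-trees without inversions, up to equivariant isomorphism, such that:

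- the elliptic subgroups are those of $T_0$;
- edge groups have bounded orbits in $X$;
- every vertex of valence two has its two edges exchanged by its stabilizer.

We order $\mathcal D$ by collapse. No tree in $\mathcal D$ is a line or has a fixed end, since $F$ acts nontrivially with finite edge groups and is not virtually cyclic. The geometric realization $|\mathcal D|$ is the spine of a deformation space, with edge groups restricted to a family closed under conjugation and passing to subgroups. It is contractible, by Guirardel–Levitt [GL2, Theorem 6.1] (see also Clay [Cla]).

• *First step: the trees of $\mathcal D$.*

Let $T\in\mathcal D$. The points of $T$ fixed by some finite index subgroup of $E$ form a nonempty $G$-invariant subtree, which must be $T$. So all edge groups belong to $\mathcal E$.

An elliptic subgroup with unbounded orbits in $X$ fixes a unique vertex. Hence the vertex groups of $T$ which are not in $\mathcal E$ are exactly the large vertex groups of $T_0$. We use the words small and large for $T$ accordingly.

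The group $\mathcal O(G)$ acts on $\mathcal D$. To see this, let $T_0'$ be the image of $T_0$ under an element of $\mathcal A(G)$. Its edge groups are in $\mathcal E$, and its vertex groups in $F$ are finite or one-ended. A small vertex group of $T_0$ is commensurable with an edge group of $T'_0$, so it is elliptic in $T'_0$. If $v$ is large, all finite index subgroups of $F_v$ fix one and the same vertex of $T_0'$, and no other. As $G_v$ commensurates $F_v$, it fixes this vertex too. By symmetry, $T_0$ and $T_0'$ have the same elliptic subgroups.

• *Second step: bounding the volumes.*

For $T\in\mathcal D$ set
$$c(T)=\sum_e\mathrm{vol}(G_e)-\sum_{v\text{ small}}\mathrm{vol}(G_v),$$
summing over the unoriented edges and the small vertices of $T/G$.

A collapse within $\mathcal D$ contracts rooted subtrees of $T/G$ in which each edge group equals the group of the endpoint farther from the root. The corresponding terms cancel, so $c(T)$ is unchanged. Since $|\mathcal D|$ is connected, $c(T)=c$ is constant.

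At a small vertex $v$, the volumes of the incident edge groups add up to $d(v)\,\mathrm{vol}(G_v)$, where $d(v)$ is the valence in $T$. At a large vertex, $d(v)=\infty$. Summing over oriented edges of $T/G$, we get
$$c=\sum_e\Big(\frac12-\frac1{d(o(e))}\Big)\mathrm{vol}(G_e).$$
All terms are nonnegative. Every edge has an endpoint of valence at least $3$, since otherwise $T$ would be a line. So the volumes of the edge groups of $T/G$ add up to at most $6c$. By Lemma 2.6(1), the number of edges of $T/G$ is bounded.

• *Third step: $\mathcal O(G)$ has finitely many orbits in $\mathcal D$.*

Small vertex groups have volume at most $6c$. By Lemma 2.6(1), we may fix a finite list of subgroups of $G$ containing a conjugate of every vertex group of every $T\in\mathcal D$. For each $V$ on this list, we also fix representatives of the finitely many $V$-conjugacy classes of subgroups of $V$ which lie in $\mathcal E$ and have volume at most $6c$.

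Given $T$, lift each vertex $v$ of $T/G$ to a vertex whose stabilizer $V_v$ is on the list. Lift each oriented edge $e$ with origin $v$ to an edge $\tilde e$ issuing from that lift, whose stabilizer $C_e$ is one of the chosen representatives.

If $\bar e$ is the opposite edge, choose $t_e=t_{\bar e}^{-1}\in G$ sending the lift of $\bar e$ to the reverse of $\tilde e$. Conjugation by $t_e$ is an isomorphism $C_{\bar e}\to C_e$. We may multiply $t_e$ on the left by an element of $C_e$. By Lemma 2.6(2), we may therefore take this isomorphism in a fixed finite set.

Thus $T$ gives rise to one of finitely many graphs of groups $\mathbb G$, each with a chosen base vertex $v_0$. The elements $t_e$ define an isomorphism $\pi_1(\mathbb G,v_0)\to G$. It is the identity on $V_{v_0}$, and it identifies the Bass–Serre tree of $\mathbb G$ with $T$.

If $T$ and $T'$ give the same $\mathbb G$, comparing the two isomorphisms gives an automorphism of $G$ which takes $T$ to $T'$ and is the identity on $V_{v_0}$. It lies in $\mathcal A(G)$, because $V_{v_0}$ contains an edge group.

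• *Fourth step: stabilizers.*

Fix $T\in\mathcal D$. The group $\mathcal O^T=\mathcal O(G)\cap\mathrm{Out}^T_0(G)$ has finite index in the stabilizer of $T$. We show that the kernel and the image of $\rho|_{\mathcal O^T}$ are of type $\mathrm F_\infty$.

A twist is the identity on a vertex group, so $\mathcal T\subset\mathcal O^T$. By (L2) and Lemma 2.6, $\mathcal T$ has finite index in $\ker\rho$. The center of a vertex or edge group $H$ lies in $N$, hence in the center of $F\cap H$, so it is finite. The group $Z_{G_v}(G_e)$ is finite when $v$ is small. When $v$ is large, it is of type $\mathrm F_\infty$ by Lemma 4.2 applied to $G_v$. So $\mathcal T$ is of type $\mathrm F_\infty$ by (L3).

We claim that $\rho(\mathcal O^T)$ is commensurable with $\prod_v\mathcal O(G_v)$, which is of type $\mathrm F_\infty$.

Let $C$ be an edge group at $v$. Each element of $\rho_v(\mathcal O^T)$ is represented by an automorphism which virtually agrees on $C$ with an inner automorphism of $G$. By Lemma 2.6(2), the $G_v$-conjugacy class of the inclusion $C\to G_v$ has a finite orbit under $\rho_v(\mathcal O^T)$. Its stabilizer is represented by automorphisms equal to the identity on $C$, so it lies in $\mathcal O(G_v)$.

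Conversely, the same lemma shows that a finite index subgroup of $\mathcal O(G_v)$ acts on every incident edge group as a conjugation by an element of $G_v$. Represent its elements in $\mathcal A(G_v)$ and extend them by (L1). The extensions lie in $\mathcal A(G)$, and act trivially at the other vertices. This proves the claim.

A tree has finitely many collapses, so $\mathcal O(G)$ acts cocompactly on the contractible complex $|\mathcal D|$. The stabilizer of a simplex has finite index in the stabilizer of its largest tree, so it is of type $\mathrm F_\infty$. This completes the proof of Proposition 4.1. ∎

## 5. Products of hyperbolic graphs

In this section we prove Theorem 1.1. Bounded factors may be discarded. The center of $G$ has bounded orbits in the rank one factors by (P2), so it is finitely generated, and $\mathrm{Inn}(G)$ is of type $\mathrm F_\infty$. The assertions for $\mathrm{Out}(G)$ and for $\mathrm{Aut}(G)$ are thus equivalent.

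*First suppose that no factor is a quasi-line.* The elements with bounded displacement form the maximal finite normal subgroup $W$ of $G$. The group $G/W$ acts geometrically on the product of the hyperbolic graphs $X_i/W$. The result follows from Lemma 2.1, Theorem 1.2 and Proposition 4.1.

*In general,* write the product as $X\times Z_1\times\dots\times Z_k$, where the $Z_j$ are the quasi-lines. Let $G'\subset G$ be the finite index subgroup preserving every factor and every end of every $Z_j$.

Choose a set $H_j$ of vertices of $Z_j$ with finite boundary, containing a neighborhood of exactly one end. The formula
$$\tau_j(g)=|gH_j\setminus H_j|-|H_j\setminus gH_j|$$
defines a homomorphism $G'\to\mathbb Z$ which coarsely measures translation along $Z_j$. Let $L\subset G'$ be the stabilizer of a vertex of $X$. The restriction of $\tau=(\tau_j):G'\to\mathbb Z^k$ to $L$ has finite kernel and image of finite index.

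Take $L_0\subset L$ of finite index, with $\tau$ injective on $L_0$. Each $g\in G'$ centralizes the finite index subgroup $L_0\cap g^{-1}L_0g$. As $G'$ is finitely generated, its center contains a finite index subgroup of $L$.

The elements of $G$ with finite conjugacy class form a characteristic subgroup. It has bounded orbits in $X$ by (P2), so it is commensurable with $L$. It therefore contains a finite index subgroup $A\simeq\mathbb Z^k$ which is characteristic in $G$ and central in $G'$. The group $A$ has uniformly bounded orbits in each factor $X_i$ of $X$. So $\bar G=G/A$ acts geometrically on the product of the graphs $X_i/A$, and $\mathrm{Aut}(\bar G)$ is of type $\mathrm F_\infty$ by the first case.

The action $\eta:\bar G\to GL(A)$ has finite image. The extension class $\varepsilon\in H^2(\bar G,A)$ has finite order: $\tau$ shows that a multiple of it vanishes on $G'/A$, and we apply the transfer. The group $H^2(\bar G,A)$ is finitely generated, so its torsion subgroup is finite.

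Now consider the map
$$\mathrm{Aut}(G)\to\mathrm{Aut}(\bar G)\times GL(A).$$
Its kernel is the finitely generated abelian group of cocycles $Z^1(\bar G,A)$. Its image is the stabilizer of $\varepsilon$ in the group of pairs compatible with $\eta$, and so has finite index in this group of pairs.

The image is therefore commensurable with $\mathrm{Aut}(\bar G)\times Q$, where $Q$ is the centralizer of $\eta(\bar G)$ in $GL(A)$. The group $Q$ is arithmetic, hence of type $\mathrm F_\infty$ [BS]. So $\mathrm{Aut}(G)$ is of type $\mathrm F_\infty$. ∎

## 6. The isomorphism problem

Let $G$ be torsion-free, acting geometrically on a product of $n$ trees with infinitely many ends. Pass to minimal subtrees and erase vertices of valence two, allowing inversions. The quotient is a finite cube complex in which every vertex link is a join of $n$ discrete sets, each with at least three points. Call such a complex *complete*. Conversely, the universal cover of a complete complex is a product of trees.

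Let $d_1(v),\dots,d_n(v)$ be the cardinalities of these sets at a vertex $v$ of a complete complex $K$. Then
$$\chi(K)=\sum_v\ \prod_{j=1}^n\Big(1-\frac{d_j(v)}2\Big).$$
All terms have the same sign, and absolute value at least $2^{-n}$. So $n$ and $\chi(K)$ bound the number of vertices and the numbers $d_j(v)$. *There are thus finitely many complete complexes with given dimension and Euler characteristic, and they can be listed.*

A set $\mathcal H$ of hyperplanes of $K$ determines a set of edges in each tree. Say that $\mathcal H$ is *collapsible* if these edges form forests with finite components. Collapsing them then gives a geometric, hence free, action of $\pi_1(K)$ on a new product of trees. The quotient $K/\mathcal H$ is complete, and can be computed from $K$.

Collapsibility can be checked. It fails exactly when $K$ contains a closed path of edges dual to $\mathcal H$, without backtracking, in which no two consecutive edges span a corner of a square.

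**Proposition 6.1.** *Two complete complexes have isomorphic fundamental groups if and only if they are related, up to isomorphism, by a finite sequence of moves $K\mapsto K/\mathcal H$ and their inverses.*

*Proof.* The moves preserve the fundamental group. Conversely, let $G$ act on the two universal covers $\prod T_j$ and $\prod T'_j$. By [KKL], we may reindex so that the vertex stabilizers of $T_j$ and $T'_j$ are commensurable. Then $G$ permutes the two sets of factors in the same way.

For $i\in I$, consider the poset $\mathcal D$ of Section 4 associated with the action of $G_i$ on $T_i\times Y_i$. There are no large vertices, and a subgroup is elliptic exactly when it is virtually contained in $E_i$. So $T_i$ and $T'_i$ both belong to $\mathcal D$, once inverted edges are subdivided. As $|\mathcal D|$ is connected, they are joined by a sequence of collapses and expansions.

Every tree of $\mathcal D$ has all its stabilizers commensurable with $E_i$. Substituting it for $T_i$, and its translates for the other factors in the orbit of $T_i$, therefore keeps the action of $G$ geometric. Each collapse gives a move of the required kind. We treat the orbits of factors one after the other. ∎

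*Proof of Theorem 1.4.* Given two presentations, enumerate complete complexes and Tietze transformations until each presentation is identified with the fundamental group of a complete complex. If the two complexes differ in dimension or Euler characteristic, the groups are not isomorphic.

Otherwise, list all complete complexes with these invariants, and join $K$ to $K/\mathcal H$ for every collapsible $\mathcal H$. By Proposition 6.1, the groups are isomorphic if and only if the two complexes lie in the same component of this finite graph. ∎
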